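\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\MSun}{{\rm M}_\odot}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{Closed-form LISA sky localization of black hole mergers without waveform templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies have found that the merger improves LISA's localization of a black hole binary by more than it improves the signal-to-noise ratio $\rho$. They assume an exactly known waveform, whereas errors in current models can bias the inferred position. We derive in closed form the localization that the finite arm length $L$ provides for a short signal, at leading order in $L$ over the wavelength, and show that it needs no model of amplitude or phase. If the polarization is constant, as it is for the $\ell=|m|$ harmonics of a nonprecessing binary, the ratio of the two main channels drifts linearly with frequency at a rate set by the direction. The resulting sky area is proportional to $(\rho\,\sigma_fL)^{-2}$, where $\sigma_f$ is the signal bandwidth. More than $45^\circ$ from the constellation plane, it is at most 1.52 times the area given by exact dominant-mode templates. It improves by two powers of $L$ on the null stream, the established template-free method, which amounts to a factor of about 60 in an illustrative case. For arbitrary waveforms we obtain the null-stream area itself in closed form. It bounds the area of every template family, and in the inspiral it is proportional to the time remaining, independently of the masses. Finally, we prove that the three channels determine the direction of any signal of fixed elliptical polarization, up to reflection in the constellation plane.
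\end{abstract}

\maketitle

\section{Introduction}

Mergers of massive black holes will be the loudest events seen by the Laser Interferometer Space Antenna (LISA). Finding their host galaxies, and using them as standard sirens, requires sky positions that are both precise and trustworthy. During the inspiral, position information comes from the orbital motion of the constellation \cite{Cutler}. The merger is too brief to be modulated in this way.

McWilliams, Thorpe, Baker and Kelly \cite{MTBK} nevertheless found, from numerical Fisher matrices for nonspinning binaries, that the merger greatly improves the position. For their equal-mass, dominant-mode waveforms it raised the signal-to-noise ratio (SNR) by a factor of 3.1 and reduced the median sky area from 83 to $0.30\,{\rm deg}^2$. A follow-up added the third channel and attributed the effect to the high-frequency response of the instrument \cite{MLBT}. Later work showed how this response breaks sky degeneracies \cite{MBD}, how it localizes sine-Gaussian bursts \cite{RC}, and how ringdown harmonics of known relative amplitude constrain the position \cite{BBC}.

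All of these estimates rely on a signal model. At LISA's SNRs, omitted harmonics and other model errors can bias the position and even select the wrong region of the sky \cite{Yi,Marsat}.

The established way to avoid a model is the null stream of G\"ursel and Tinto \cite{GT}. Tinto and Larson \cite{TL} constructed it for LISA, including its long-wavelength form, and it has recently been applied to massive binaries under the name of coronagraphic time-delay interferometry \cite{CB}. Wen and Chen \cite{WC} gave the general Fisher matrix for an unknown waveform in a detector network. For a single triangle, however, the null stream loses precision rapidly toward low frequencies.

In this work we show that one assumption, constant polarization, recovers the precision of exact dominant-mode templates up to an explicit geometrical factor. The assumption is familiar from ground-based burst analysis \cite{BW}, and the bandwidth scaling we find resembles that of triangulation between separate sites \cite{Fairhurst}. To our knowledge, the closed-form areas for one LISA constellation, the sharp comparison with templates and the uniqueness proof are new.

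In Sec.~\ref{sec:meth} we define the signal classes and derive the response. In Sec.~\ref{sec:res} we obtain the sky area for fixed polarization (\ref{sec:pol}), exact templates (\ref{sec:tem}) and arbitrary waveforms (\ref{sec:free}). We then treat uniqueness (\ref{sec:uniq}) and waveform errors (\ref{sec:bias}), compare with earlier results (\ref{sec:comp}), and follow the information in time (\ref{sec:time}). Section~\ref{sec:conc} concludes.

\section{Methodology}
\label{sec:meth}

We use $G=c=1$ and Fourier components $e^{-i\omega t}$ with $\omega=2\pi f>0$. A bar denotes complex conjugation.

\subsection{Waveform model}

We consider three nested classes for ${\bf h}=(\tilde h_+,\tilde h_\times)$.

\emph{Exact templates.} Here ${\bf h}=g(f)e^{i\omega t_c}{\bf e}$, with $g$ known and with $t_c$ and ${\bf e}\in\mathbb C^2$ unknown. This is the dominant mode of a nonprecessing binary whose masses and spins are given. The vector ${\bf e}$ encodes distance, inclination $\iota$, polarization angle and orbital phase.

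\emph{Fixed polarization.} Here ${\bf h}=g(f){\bf e}$, and $g$ is an arbitrary unknown complex function. For a nonprecessing quasicircular binary, every $\ell=|m|$ harmonic has ${\bf e}\propto(1+\cos^2\iota,\,2i\cos\iota)$ in the source's polarization basis \cite{BBC}. This uses the usual approximation that each mode occupies one sign of frequency. The class therefore contains any sum of the $(2,2)$, $(3,3)$, $(4,4),\dots$ harmonics, whatever their amplitudes and phases.

\emph{Free waveforms.} Both components of ${\bf h}$ are arbitrary. This covers precession, eccentricity, all harmonics and environmental effects.

\subsection{Instrument model}

We take a stationary equilateral triangle of side $L$, centered on the origin of the $xy$ plane. Arm $l$ runs from spacecraft $l+1$ to $l+2$, with indices modulo 3. Its direction ${\bf n}_l$ has azimuth $\alpha_l=2\pi l/3$. Its midpoint ${\bf m}_l$ lies at distance $L/(2\sqrt3)$ and azimuth $\alpha_l-\pi/2$.

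The propagation direction ${\bf k}$ has polar angles $(\theta,\phi)$ and in-plane part $\bk$. We write
\begin{gather}
\kappa=\sin\theta,\quad K=\kappa e^{i\phi},\quad C=|\cos\theta|,\nonumber\\
x=\omega L,\quad a=x/2,\quad b=x/(4\sqrt3),
\end{gather}
so that
\begin{align}
\mu_l\equiv{\bf k}\cdot{\bf n}_l&=\tfrac12(\bar Ke^{i\alpha_l}+Ke^{-i\alpha_l}),\nonumber\\
i\omega\,{\bf k}\cdot{\bf m}_l&=b\,(\bar Ke^{i\alpha_l}-Ke^{-i\alpha_l}).
\label{eq:geom}
\end{align}

With polarizations referred to $(\hat\theta,\hat\phi)$, the strain along arm $l$ is
\begin{gather}
H_l=w_0+w_1e^{2i\alpha_l}+w_2e^{-2i\alpha_l},\label{eq:H}\\
w_{1,2}=\tfrac12e^{\mp2i\phi}\left[\tfrac12(1+C^2)\tilde h_+\mp i\cos\theta\,\tilde h_\times\right],\label{eq:w}\\
w_0=-\tfrac12\kappa^2\tilde h_+=-\frac{K^2w_1+\bar K^2w_2}{2-\kappa^2}.\label{eq:w0}
\end{gather}
We assume $C>0$ for the true source. The map from ${\bf h}$ to $w=(w_1,w_2)$ is then invertible and independent of frequency. Each waveform class has the same form in terms of $w$, so we may use $\bk$ and $w$ as the unknowns.

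Integrating the strain along the light path gives the one-way measurements along $\pm{\bf n}_l$,
\begin{equation}
d_l^\pm=\tfrac12Le^{ia}\hat H_l\,{\rm sinc}[a(1\mp\mu_l)],
\end{equation}
where $\hat H_l=H_le^{i\omega{\bf k}\cdot{\bf m}_l}$ and ${\rm sinc}\,s=\sin s/s$. Let $z=e^{ix}$. Both round trips ending at spacecraft $j$ contain its laser noise multiplied by $z^2-1$, so their difference is free of it. We normalize this Michelson variable as
\begin{align}
X_j&=\frac{2i\omega}{z^2-1}\left[(zd^+_{j+2}+d^-_{j+2})-(zd^-_{j+1}+d^+_{j+1})\right]\nonumber\\
&=P_{j+2}\hat H_{j+2}-\bar P_{j+1}\hat H_{j+1},\label{eq:X}
\end{align}
where
\begin{align}
P_l={}&\frac{a}{\sin a}\int_0^1\cos(as)\cos(a\mu_ls)\,ds\nonumber\\
&+\frac{ia}{\cos a}\int_0^1\sin(as)\sin(a\mu_ls)\,ds .\label{eq:P}
\end{align}

We define three channels by
\begin{equation}
X_j=i\sqrt3\,(\Psi_0+\Psi_1e^{-i\alpha_j}-\Psi_2e^{i\alpha_j}).
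\label{eq:Psi}
\end{equation}
The pair $\Psi=(\Psi_1,\Psi_2)$ consists of circular combinations of the usual $A$ and $E$, and $\Psi_0$ is proportional to $T$ \cite{Prince}. For identical links their Gaussian noises are independent. In our normalization the standard one-sided spectra \cite{MTBK} are $S$ for $\Psi_{1,2}$ and $S_0$ for $\Psi_0$:
\begin{align}
S={}&\frac{2\omega^2}{9\sin^2x}\big[(2+\cos x)S_{\rm op}\nonumber\\
&\qquad\quad+2(3+2\cos x+\cos2x)S_{\rm pm}\big],\nonumber\\
S_0={}&\frac{2\omega^2S_x}{9\cos^2a},\qquad S_x=S_{\rm op}+4\sin^2\!a\,S_{\rm pm}.
\label{eq:noise}
\end{align}
The optical-path and proof-mass noises $S_{\rm op}$ and $S_{\rm pm}$ are expressed here as displacements.

\subsection{Expansion in the arm length}

Equations (\ref{eq:H})--(\ref{eq:Psi}) define a $2\times2$ matrix $R$ and a row vector $r$ through
\begin{equation}
\Psi=R(x,\bk)\,w,\qquad\Psi_0=r(x,\bk)\,w .
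\end{equation}
From Eq.~(\ref{eq:P}), $P_l=1+\Ord(x^2)$ and ${\rm Im}\,P_l=x^3\mu_l/24+\Ord(x^5)$. Through first order, $\Psi_1$ and $\Psi_2$ are therefore the coefficients of $e^{-i\alpha_l}$ and $e^{i\alpha_l}$ in $\hat H_l$. Using Eq.~(\ref{eq:geom}) and $e^{3i\alpha_l}=1$,
\begin{align}
\Psi_1&=w_1+b(\bar Kw_2-Kw_0)+\dots,\nonumber\\
\Psi_2&=w_2+b(\bar Kw_0-Kw_1)+\dots .
\end{align}
Eliminating $w_0$ with Eq.~(\ref{eq:w0}) gives
\begin{gather}
R=1+bB+\Ord(x^2),\quad
B=i\gamma+\begin{pmatrix}\chi&\bar v\\-v&-\chi\end{pmatrix},\label{eq:R}\\
v=\frac{2K}{2-\kappa^2},\qquad\chi+i\gamma=\frac{K^3}{2-\kappa^2},\label{eq:v}
\end{gather}
with $\chi$ and $\gamma$ real. Similarly, $\sum_jX_j=2i\sum_l\hat H_l\,{\rm Im}P_l$ and $\sum_l\mu_lH_l=\frac32(\bar Kw_1+Kw_2)$ give
\begin{equation}
r=\frac{x^3}{24\sqrt3}\,(\bar K,\,K)+\Ord(x^4).
\label{eq:r}
\end{equation}
Both $R$ and $r$ are smooth on the compact set $|x|\le1$, $\kappa\le1$. The remainder estimates are thus uniform over the sky and survive differentiation in $\bk$.

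\subsection{Parameter estimation using the Fisher matrix}

The squared norm of a signal is $4\int|\Psi|^2S^{-1}df$, plus $4\int|\Psi_0|^2S_0^{-1}df$ when the third channel is used. For a displacement $\delta\bk$, let $\Gamma(\delta\bk)$ be the squared norm of the change in the signal, minimized over all waveform variations within the class. This quadratic form is the Fisher matrix for $\bk$ with all other unknowns marginalized. The element of solid angle is $d^2\kappa/C$, so the sky area in the convention of Ref.~\cite{Cutler} is
\begin{equation}
\Omega=\frac{2\pi}{C\sqrt{\det\Gamma}} .
\label{eq:area}
\end{equation}

We write $\rho$ for the SNR in $\Psi$, and $\langle\cdot\rangle$ for the average over frequency with weight $d\rho^2/\rho^2$. The bandwidth is given by
\begin{equation}
\sigma_f^2=\langle f^2\rangle-\langle f\rangle^2,\qquad
\sigma_b=\frac{2\pi L\sigma_f}{4\sqrt3}.
\end{equation}
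Our expansion parameter is $\epsilon=2\pi Lf_{\max}$, where $f_{\max}$ is the highest frequency used.

\subsection{Caveats}

A stationary constellation is appropriate for short signals, since LISA turns by about $0.04^\circ$ per hour. We do not treat unequal arms. Fisher matrices describe the high-SNR limit \cite{Vallisneri}. The numbers below are evaluations of our formulas for stated inputs, and no simulations were performed.

The expansion can be checked at $\kappa=0$, where the derivatives are available exactly. There $R=1$, $r=0$, $\delta w_0=0$ and $\delta P_l=i(\tan a-a)\,\delta\mu_l$. Equations (\ref{eq:X}) and (\ref{eq:Psi}) then give
\begin{equation}
\delta R=\frac{x-\tan a}{2\sqrt3}\,\delta B,\quad
\delta r=\frac{\tan a-a}{\sqrt3}(\delta\bar K,\delta K).
\end{equation}
The fiducial binary of Ref.~\cite{MTBK} rings down near 12.5~mHz, which is $x=0.65$ for 2.5~Gm arms and $x=1.3$ for 5~Gm arms. At these values $\delta R$ is $0.96$ and $0.83$ times its leading term. For $\delta r/\sqrt{S_0}$ the factors are $0.99$ and $0.96$. Corrections at other directions can be larger, and the expansion does not cover the mergers of much lighter binaries.

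\section{Results}
\label{sec:res}

\subsection{Signals with fixed polarization}
\label{sec:pol}

We first use only $\Psi$, that is, the $A$ and $E$ channels, as in Ref.~\cite{MTBK}. The spectrum $S$ is arbitrary here and may include a Galactic foreground. Let $w=g(f)u$, with
\begin{equation}
u=\left(\cos\tfrac\vartheta2\,e^{-i\xi/2},\ \sin\tfrac\vartheta2\,e^{i\xi/2}\right).
\end{equation}
The degrees of circular and linear polarization seen by the detector are $V=\cos\vartheta$ and $\Pi=\sin\vartheta$. By Eq.~(\ref{eq:w}), $V=0$ only if the wave itself is linearly polarized, as for an edge-on binary.

The mechanism is visible in the ratio of the channels. With $\varrho=u_2/u_1$, Eq.~(\ref{eq:R}) gives
\begin{equation}
\frac{\Psi_2}{\Psi_1}=\varrho-b\,(v+2\chi\varrho+\bar v\varrho^2)+\Ord(x^2).
\label{eq:ratio}
\end{equation}
The function $g$ cancels, and what remains is a straight line in frequency. Its intercept measures the polarization. Its complex slope gives two equations for the two components of $\bk$.

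To find the precision, vary $\Psi=gRu$:
\begin{equation}
\delta\Psi=gRZ,\qquad Z=R^{-1}\delta R\,u+\delta u+\frac{\delta g}{g}\,u .
\label{eq:Z}
\end{equation}
Since $R=1+\Ord(\epsilon)$, the norm of $\delta\Psi$ is $[1+\Ord(\epsilon)]\,\rho\langle|Z|^2\rangle^{1/2}$. Minimizing over $\delta u$ and $\delta g$ measures the distance of $R^{-1}\delta R\,u$ from a linear subspace. By the triangle inequality, replacing $R^{-1}\delta R$ by $b\,\delta B$ changes that distance by $\Ord(\epsilon^2)|\delta\bk|$.

Now resolve $Z$ along $u$ and $u_\perp=(-\bar u_2,\bar u_1)$. The free function $\delta g$ removes the first component. The second is $-b\Delta+u_\perp^\dagger\delta u$, where
\begin{equation}
\Delta=\delta v\,u_1^2+2\,\delta\chi\,u_1u_2+\delta\bar v\,u_2^2 .
\end{equation}
The best choice of the constant $u_\perp^\dagger\delta u$ is $\langle b\rangle\Delta$. Therefore
\begin{equation}
\Gamma_{\rm pol}^{1/2}=\rho\left[\sigma_b|\Delta|+\Ord(\epsilon^2)|\delta\bk|\right],
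\label{eq:Gpol}
\end{equation}
with a remainder that is uniform in waveform, noise spectrum and direction.

For the determinant, introduce real coordinates by $ve^{-i\xi}=p_1+ip_2$. Let $\chi_i=\partial\chi/\partial p_i$ and $y=\Pi\chi_1$. Then
\begin{equation}
\Delta=(1+y)\,\delta p_1+\Pi\chi_2\,\delta p_2+iV\delta p_2 .
\label{eq:Delta}
\end{equation}
As a real linear map this has determinant $V(1+y)$. From Eq.~(\ref{eq:v}), the Jacobian of $\bk\mapsto v$ is
\begin{equation}
J=\frac{|v|}{\kappa}\frac{d|v|}{d\kappa}=\frac{4(3-C^2)}{(1+C^2)^3}.
\end{equation}
The radial and azimuthal components of the gradient of $\chi$ in the $v$ plane are
\begin{equation}
G_r=\frac{\kappa^2(6-\kappa^2)}{2(2+\kappa^2)}\cos3\phi,\quad
G_\phi=-\tfrac32\kappa^2\sin3\phi ,
\label{eq:G}
\end{equation}
so that
\begin{equation}
y=\Pi\,[G_r\cos(\xi-\phi)+G_\phi\sin(\xi-\phi)] .
\end{equation}
Inserting $\sqrt{\det\Gamma_{\rm pol}}=\rho^2\sigma_b^2J|V(1+y)|$ in Eq.~(\ref{eq:area}) gives our main result,
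\begin{equation}
\boxed{\;\Omega_{\rm pol}=\frac{24\pi\,(1+C^2)^3}{C(3-C^2)\,|V(1+y)|}\;\frac1{(2\pi L\sigma_f\rho)^2}\;}
\label{eq:main}
\end{equation}
At fixed geometry with $V(1+y)\ne0$, its relative error is $\Ord(\epsilon^2/\sigma_b)$. This is $\Ord(\epsilon)$ for a broadband signal. The phase of $g$ does not appear, and its amplitude enters only through $\rho\sigma_f$.

Equation (\ref{eq:main}) explains why the merger is worth more than its SNR: it widens the band. If the band is split into an inspiral part $I$ and a merger part $M$, the decomposition of a variance gives
\begin{equation}
\rho^2\sigma_f^2=\rho_I^2\sigma_I^2+\rho_M^2\sigma_M^2+\frac{\rho_I^2\rho_M^2}{\rho^2}\big(\langle f\rangle_M-\langle f\rangle_I\big)^2 .
\end{equation}
The last term is information that neither part has alone. The inspiral anchors one end of the line (\ref{eq:ratio}) and the merger anchors the other.

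Fitting a free function has a small cost beyond the Fisher approximation. Take $N$ whitened frequency bins with SNRs $\rho_n$. At the true parameters, the component $c_n$ of the data along $Ru$ has mean square $\rho_n^2+2$. The orthogonal component $c_n^\perp$ is independent noise of mean square 2. The slope statistic $\sum_n(f_n-\langle f\rangle)\bar c_nc_n^\perp$ thus has variance $2\sum_n(f_n-\langle f\rangle)^2(\rho_n^2+2)$. This exceeds its high-SNR value by a fraction of at most $2Nf_{\max}^2/(\rho\sigma_f)^2$. For one hour of data with $f_{\max}=20$~mHz, $\sigma_f=3$~mHz and $\rho=10^3$, the excess is below 1\%.

\subsection{Adding exact templates}
\label{sec:tem}

With exact templates, the free function in Eq.~(\ref{eq:Z}) is restricted to $\delta g/g=i\omega\,\delta t_c$, while $\delta u$ ranges over $\mathbb C^2$. The component of $Z$ along $u_\perp$ is unchanged. The component along $u$ is
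\begin{equation}
b\,u^\dagger\delta B\,u+u^\dagger\delta u+i\omega\,\delta t_c .
\end{equation}
Because $b\propto\omega$, the time shift removes the imaginary part of the first term. The Hermitian part of $\delta B$ is ${\rm diag}(\delta\chi,-\delta\chi)$, so the real part is $bV\delta\chi$, of which $\delta u$ removes the mean. To the accuracy of Eq.~(\ref{eq:Gpol}),
\begin{equation}
\Gamma_{\rm tem}=\rho^2\sigma_b^2\left(|\Delta|^2+V^2\delta\chi^2\right).
\end{equation}
Perfect knowledge of $g$ supplies just one more measurement, the tilt of the amplitude spectrum.

The bracket is a sum of three squares. Their coefficient rows in $(\delta p_1,\delta p_2)$ are $(1+y,\Pi\chi_2)$, $(0,V)$ and $(V\chi_1,V\chi_2)$. The $2\times2$ minors are $V(1+y)$, $V\chi_2$ and $-V^2\chi_1$. Let $G^2=\chi_1^2+\chi_2^2=G_r^2+G_\phi^2$. By the Cauchy--Binet formula and $V^2+\Pi^2=1$, the determinant is $V^2(1+2y+G^2)$. Hence
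\begin{equation}
\frac{\Omega_{\rm pol}}{\Omega_{\rm tem}}=\frac{\sqrt{1+2y+G^2}}{|1+y|}.
\label{eq:tem}
\end{equation}
Together with Eq.~(\ref{eq:main}), this gives the dominant-mode template area in closed form.

The identity
\begin{equation}
(1+y)^2-(1-G^2)(1+2y+G^2)=(y+G^2)^2
\end{equation}
shows that, wherever $G<1$,
\begin{equation}
\boxed{\;1\le\frac{\Omega_{\rm pol}}{\Omega_{\rm tem}}\le\frac1{\sqrt{1-G^2}}\;}
\label{eq:bound}
\end{equation}
at leading order, for every $g$ and every polarization with $V\neq0$. The upper bound is attained when $\Pi=G$ and $\chi_1=-G$.

Equation (\ref{eq:G}) gives $G\le\frac32\kappa^2$. The ratio is therefore at most $4/\sqrt7<1.52$ for sources more than $45^\circ$ from the constellation plane, and at most $1.08$ beyond $60^\circ$. Templates with unknown masses and spins lie between the two classes and obey the same bound. Within $35.3^\circ$ of the plane, $1+y$ can vanish for special orientations. There is no uniform bound there, and Eq.~(\ref{eq:tem}) should be used directly.

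\subsection{Signals with arbitrary waveforms}
\label{sec:free}

If both polarizations are free, $\Psi$ alone carries no position information and the third channel is needed. Put $\lambda=rR^{-1}$. The signals from direction $\bk$ are exactly those for which the null stream $\Psi_0-\lambda\Psi$ vanishes \cite{TL}. This combination has noise spectrum $S_0+|\lambda|^2S$, and a displacement of the source changes it by $\delta\lambda\,\Psi$. The distance to the plane of allowed signals at each frequency gives
\begin{equation}
\Gamma_{\rm free}=4\int\frac{|\delta\lambda\,\Psi|^2}{S_0+|\lambda|^2S}\,df ,
\label{eq:Gfree}
\end{equation}
which is the single-constellation form of the result of Ref.~\cite{WC}. A template family minimizes over fewer variations. Any family containing the true signal therefore has $\Gamma\ge\Gamma_{\rm free}$ in a three-channel analysis, however many parameters it has.

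The leading term of $\lambda$ is Eq.~(\ref{eq:r}). Equation (\ref{eq:noise}) gives $S/S_0=\Ord(x^{-4})$ for any ratio of the two noises, so $|\lambda|^2S/S_0=\Ord(x^2)$. Thus
\begin{equation}
\Gamma_{\rm free}=\frac{L^6}{96}\int\frac{\omega^4}{S_x}\,|\delta\bar K\,w_1+\delta K\,w_2|^2\,df ,
\label{eq:Gfree2}
\end{equation}
where the squared modulus carries an error $\Ord(x)|w|^2|\delta\bk|^2$. In the rotated coordinates $\delta K\,e^{2i\phi}=j_1+ij_2$, Eq.~(\ref{eq:w}) gives
\begin{equation}
\delta\bar K\,w_1+\delta K\,w_2=\tfrac12(1+C^2)\,j_1\tilde h_+-\cos\theta\,j_2\tilde h_\times .
\end{equation}
Define the Gram matrix of the tidal fields $\ddot h_+$ and $\ddot h_\times$,
\begin{equation}
W_{AB}=4\,{\rm Re}\int\frac{\omega^4\,\overline{\tilde h_A}\,\tilde h_B}{S_x}\,df,\qquad A,B\in\{+,\times\}.
\end{equation}
Then $\sqrt{\det\Gamma_{\rm free}}=L^6C(1+C^2)\sqrt{\det W}/768$. At leading order, for $\det W\neq0$,
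\begin{equation}
\boxed{\;\Omega_{\rm free}=\frac{1536\,\pi}{L^6\,C^2(1+C^2)\sqrt{\det W}}\;}
\label{eq:free}
\end{equation}
This area is independent of longitude and polarization angle. It is finite unless the wave is linearly polarized along fixed axes. It holds with spin, precession and eccentricity, and with the mass ratio unknown, all of which were excluded in Ref.~\cite{MTBK}.

\subsection{Uniqueness of the sky position}
\label{sec:uniq}

A Fisher matrix cannot exclude distant solutions, and in the long-wavelength limit there are eight \cite{MBD}. Reference \cite{TL} argued that the null stream generally leaves two. For fixed polarization this can be proved, with no restriction to small $x$.

\emph{Let $w=gu$ with $V\ne0$, and let $g$ be nonzero at infinitely many frequencies of a bounded band. If a wave of any form from ${\bf k}'$ gives the same three channels at those frequencies, then ${\bf k}'$ is ${\bf k}$ or its mirror image in the constellation plane.}

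To see this, let primes denote the response at ${\bf k}'$, and form the $3\times3$ determinant
\begin{equation}
{\cal D}(x)=\det\begin{pmatrix}ru&r'\\Ru&R'\end{pmatrix}.
\end{equation}
At each of the given frequencies the first column lies in the span of the other two, so ${\cal D}=0$. By Eqs.~(\ref{eq:X}) and (\ref{eq:P}), ${\cal D}\sin^3x$ is an entire function of $x$. Its zeros accumulate, so it vanishes identically.

On the other hand, Eqs.~(\ref{eq:R}) and (\ref{eq:r}) give
\begin{equation}
{\cal D}=\frac{x^3}{24\sqrt3}\left[(\bar K-\bar K')u_1+(K-K')u_2\right]+\Ord(x^4).
\end{equation}
The bracket must vanish. Since $V\neq0$ means $|u_1|\ne|u_2|$, this forces $K'=K$, as claimed. The mirror image cannot be excluded by a stationary constellation, because $R$ and $r$ depend on the direction only through $\bk$.

\subsection{Sensitivity to waveform errors}
\label{sec:bias}

The null stream at the true direction contains no signal, so Eq.~(\ref{eq:free}) involves no waveform error. A fixed-polarization fit is likewise unaffected by the amplitudes and phases of the $\ell=|m|$ harmonics, since the true signal stays in the fitted class.

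That fit is affected by a changing polarization, which precession and harmonics such as $(2,1)$ and $(3,2)$ produce. Write $w=g\,[u+\eta(f)u_\perp]$ with $\eta$ small. In the linear approximation \cite{CV}, the fit regresses $\eta$ on $-b\Delta$ plus a constant. The bias therefore satisfies
\begin{equation}
\Delta=-\frac{\langle(b-\langle b\rangle)\,\eta\rangle}{\sigma_b^2},\qquad
\Gamma_{\rm pol}^{1/2}\le\rho\,\sigma_\eta ,
\label{eq:bias}
\end{equation}
where $\sigma_\eta^2=\langle|\eta-\langle\eta\rangle|^2\rangle$ and the second relation follows from the Cauchy--Schwarz inequality.

The bias is below the statistical error if the unmodeled cross-polarized signal has SNR below one. This is a real restriction. For 2.5~Gm arms and $\sigma_f=3$~mHz, a drift of $\sigma_\eta=10^{-3}$ can move the position by about a degree, so inclined binaries will generally need a model of $\eta$. One may fit $\eta$ as an unknown complex combination of given functions. The derivation of Eq.~(\ref{eq:main}) about $\eta=0$ is then unchanged, except that $\sigma_f$ becomes the rms residual of $f$ after regression on those functions and a constant.

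\subsection{Comparing results}
\label{sec:comp}

At fixed link noise $\rho\propto L$, which gives the scalings in Table~\ref{tab}. They quantify the cost of shorter arms, a question raised in Ref.~\cite{MLBT}.

\begin{table}
\begin{tabular}{lccc}
\hline\hline
Class & Channels & Area & Scaling\\
\hline
Exact dominant mode & $A,E$ & Eqs.~(\ref{eq:main}), (\ref{eq:tem}) & $L^{-4}$\\
Fixed polarization & $A,E$ & Eq.~(\ref{eq:main}) & $L^{-4}$\\
Free (null stream) & $A,E,T$ & Eq.~(\ref{eq:free}) & $L^{-6}$\\
\hline\hline
\end{tabular}
\caption{Sky areas for the three waveform classes, and their scaling as $L\to0$ at fixed waveform and link noise.}
\label{tab}
\end{table}

Consider a fixed-polarization signal in a band dominated by optical noise, where $S/S_0\simeq3/x^2$. Equation (\ref{eq:Gfree2}) gives $\sqrt{\det\Gamma_{\rm free}}=\rho^2\langle x^4\rangle|V|/576$, and so
\begin{equation}
\frac{\Omega_{\rm free}}{\Omega_{\rm pol}}=\frac{12\,J\,|1+y|\,\sigma_f^2}{(2\pi L)^2\langle f^4\rangle}.
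\end{equation}
As an illustration, spread $\rho^2$ uniformly between 1 and 11~mHz, so that $\sigma_f=2.9$~mHz. Take the median elevation, $C=1/2$, and $|V|=1$. The gain over the null stream is then 64 for 2.5~Gm arms and 16 for 5~Gm arms.

With the same inputs, and the values $L=5$~Gm and $\rho=4700$ of Ref.~\cite{MTBK}, Eq.~(\ref{eq:main}) gives $0.17\,{\rm deg}^2$. Their median with dominant-mode templates is $0.30\,{\rm deg}^2$. Their factor of 277 from including the merger, of which the SNR explains about 10, corresponds to a bandwidth increase of 5.3. This is plausible for a signal whose upper frequency rises from 3.3 to 12.5~mHz. Since our spectrum is schematic, these are checks of scale only.

Templates with accurately known \emph{relative} harmonic amplitudes also measure the inclination, and they are not subject to Eq.~(\ref{eq:bound}). In Ref.~\cite{MTBK} they reduced the median area by a further factor of 2.7 for equal masses and 8.2 for mass ratio $1/2$. We do not recover this gain, which depends on the modeling of the harmonics \cite{Yi}.

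\subsection{Accumulation of information with time}
\label{sec:time}

Suppose a leading-order inspiral is observed until a time $\tau$ before coalescence, when its frequency is $F\propto\tau^{-3/8}$. If $S\propto f^{-n}$ with $n>4/3$, then $d\rho^2/df\propto f^{n-7/3}$. It follows that $\rho\propto F^{n/2-2/3}$ and $\sigma_f\propto F$. By Eqs.~(\ref{eq:main}) and (\ref{eq:tem}), the angular errors scale as
\begin{equation}
\Omega_{\rm pol}^{1/2}\propto\Omega_{\rm tem}^{1/2}\propto\tau^{(3n+2)/16}.
\end{equation}
For white acceleration noise, $n=4$ and the exponent is $7/8$. The SNR alone would give $1/2$. This is consistent with the nearly linear trend found in Ref.~\cite{MTBK}, whose calculation is described in Ref.~\cite{MLBT} as using a stationary constellation.

The null stream obeys a simpler law when $S_x$ is white. A dominant-mode signal has $h_+=\frac12{\cal A}(1+\cos^2\iota)\cos\Phi$ and $h_\times={\cal A}\cos\iota\sin\Phi$, and its redshifted luminosity is $dE/dt=D_L^2{\cal A}^2\omega^2/10$. Therefore
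\begin{equation}
\sqrt{\det W}=\frac{5\,|\cos\iota|(1+\cos^2\iota)}{S_xD_L^2}\int\omega^2\,dE .
\end{equation}
In the inspiral, with total mass $M$, symmetric mass ratio $\nu$ and orbital speed $v_o$, we have $E=\nu Mv_o^2/2$, $\omega=2v_o^3/M$ and $\tau=5M/(256\nu v_o^8)$. Hence
\begin{equation}
\int\omega^2dE=\frac{\nu v_o^8}{2M}=\frac5{512\,\tau},
\end{equation}
and Eq.~(\ref{eq:free}) becomes
\begin{equation}
\Omega_{\rm free}=\frac{3\cdot2^{18}\,\pi\,S_xD_L^2\,\tau}{25\,L^6C^2(1+C^2)\,|\cos\iota|(1+\cos^2\iota)} .
\end{equation}
The area is proportional to the time remaining, and the masses have dropped out.

The weight $\omega^2$ strongly favors the merger. For equal masses, $\int\omega^2dE\simeq10^{-4}/M$ at the innermost stable circular orbit. If a further $0.03M$ is radiated at $M\omega\simeq0.4$, the integral grows about fiftyfold. Take $M=1.33\times10^6\MSun$ at $D_L=6.7$~Gpc, 5~Gm arms and $\sqrt{S_x}=20\,{\rm pm}/\sqrt{\rm Hz}$. For the best orientation, face-on and overhead, the merger then reduces $\Omega_{\rm free}$ from about 5 to about $0.1\,{\rm deg}^2$.

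\section{Conclusion}
\label{sec:conc}

We have obtained in closed form the sky localization that LISA's finite arms provide for a merger. The information lies in a linear drift of the channel ratio with frequency. The angular error scales as $1/(\rho\sigma_f)$, which explains the disproportionate value of the merger found numerically in Ref.~\cite{MTBK}.

For constant polarization this information is available with no model of the amplitude or phase. Away from the constellation plane the precision is close to that of exact dominant-mode templates, and it improves on the null stream by two powers of the arm length. Adding the third channel leaves only the mirror ambiguity. When nothing is assumed about the source, Eq.~(\ref{eq:free}) gives the precision that remains, and it bounds the area of every template family.

The fixed-polarization result is limited by polarization drift in the source, as quantified by Eq.~(\ref{eq:bias}). It thus reduces the modeling needed for a position from the full waveform to the ratio $\tilde h_\times/\tilde h_+$. Assessing how well current models predict this ratio, and including the motion of the constellation, are the natural next steps.

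\end{document}
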